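\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,cite,enumerate}
\usepackage[a4paper,margin=1in]{geometry}

\newcommand{\thorn}{\mathord{\hbox{\rm\th}}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\Real}{\mathop{\rm Re}\nolimits}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Null Einstein-Maxwell fields in higher-order theories:\\ a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the four-dimensional Einstein-Maxwell fields with a null 2-form that survive arbitrary higher-order modifications of the field equations. No restriction is placed on the Petrov type or on the cosmological constant. Such a field, possibly accompanied by aligned pure radiation, is {\em almost universal} if and only if it is Kundt and $\tau\Psi_2=0$. It is {\em universal}, meaning that corrections only renormalize the gravitational and cosmological constants, if and only if it belongs to one of three explicit families. These are recurrent plane-fronted waves with an exponential electromagnetic profile, a family of waves in the anti-Nariai universe, and a family of generalized Siklos waves. The same method settles the last open case, Petrov type~II, in the classification of universal vacuum spacetimes. In particular, contrary to an earlier claim, not every four-dimensional Einstein metric with holonomy ${\rm Sim}(2)$ is universal. Horndeski's electrodynamics is treated as an example.
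\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and definitions}

Some exact solutions are insensitive to modifications of the theory they solve. The oldest example is due to Schr\"odinger \cite{Schr}, who found that null Maxwell fields also solve nonlinear electrodynamics. Metrics with the analogous property in pure gravity are called universal \cite{CGHP}. They were studied in \cite{HPP14,HPP17}, and universal test electromagnetic fields in \cite{OP18,HOP18}. The coupled problem was addressed by Kuchynka and Ortaggio \cite{KO19}, and then by Ortaggio \cite{O22}, whose definitions we adopt.

One starts from a metric $\bg$ and a closed 2-form $\bF$ obeying
\be
 G_{ab}+\Lambda_0g_{ab}=\kappa_0T_{ab},\qquad \nabla_bF^{ab}=0,\qquad T_{ab}=F_{ac}F_b{}^c-\tfrac14g_{ab}F_{cd}F^{cd},
 \label{EM}
\ee
and asks whether they also obey
\be
 G_{ab}+\Lambda g_{ab}=\kappa E_{ab},\qquad \nabla_bH^{ab}=0 .
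 \label{mod}
\ee
The symmetric tensor $E_{ab}$ and the 2-form $H_{ab}$ specify the modified theory. They are built from $\bF$, the curvature and any number of covariant derivatives. A solution of \eqref{EM} is {\em universal} if, in every theory, $\nabla_bH^{ab}=0$ and
\be
 E_{ab}=b_1T_{ab}+b_2g_{ab}
 \label{univ}
\ee
with constant $b_1$ and $b_2$. Then \eqref{mod} reduces to the algebraic conditions $\Lambda-\Lambda_0=\kappa b_2$ and $\kappa_0=\kappa b_1$. For null $\bF$ there is a weaker notion. The pair is {\em almost universal} if the same holds with $b_1$ allowed to be a function, and with aligned pure radiation allowed in \eqref{EM}.

Universal solutions with a non-null $\bF$ were determined in \cite{O22}. For null $\bF$ the known results are partial. Solutions for which all corrections vanish identically were found in \cite{KO19}; they have $\Lambda_0=0$ and a field that is constant on the wave surfaces. The field equations of generic theories were reduced for Kerr-Schild-Kundt metrics, which are of Petrov type N or O, in \cite{GHS22}. For types II and D, almost universality was proved in \cite{O22} under the extra assumption $D\Psi_4=0$. That paper leaves open both the generic case $D\Psi_4\neq0$ and a full treatment of types III, N and O, and it does not determine which null fields are universal in the strict sense. The recent almost universal metrics of \cite{GST26} have backgrounds supported by a non-null field.

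The case $D\Psi_4\neq0$ is unsettled in vacuum too. Theorem~5.1 of \cite{CGHP} states that all four-dimensional Einstein metrics with holonomy ${\rm Sim}(2)$ are universal. The later works \cite{HPP17,O22}, however, treat type~II as open, and it is the only Petrov type missing from the classification in \cite{HPP17}.

The present paper resolves these questions.

\subsection{Preliminaries and main results}

By a {\em concomitant} we mean a tensor given by a polynomial with constant coefficients in the metric, its inverse, the volume form, the Riemann tensor, $\bF$, and their covariant derivatives. As in \cite{KO19,O22}, Hodge duals are thus allowed.

``Every theory'' can be read in a narrow or in a wide sense. In the narrow sense, one considers only Lagrangians $\kappa^{-1}(R-2\Lambda)+L$ with $L$ a scalar concomitant, so that
\be
 E_{ab}=-\frac{1}{\sqrt{-g}}\frac{\delta}{\delta g^{ab}}\int\dd^4x\sqrt{-g}\,L .
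\ee
In the wide sense, $E_{ab}$ and $H_{ab}$ are arbitrary concomitants. We prove all necessary conditions in the narrow sense and all sufficient conditions in the wide sense, so the results hold in both.\footnote{All scalar invariants of the solutions turn out to be constant. Sufficiency therefore extends to Lagrangians that are smooth functions of finitely many invariants near these constant values, cf.\ remark~2.2 of \cite{KO19}.}

All fields are smooth, spacetime is connected, and coordinate expressions are local. A {\em null pair} $(\bg,\bF)$ consists of a nowhere vanishing null Maxwell field with principal null direction (PND) $\bl$, and a metric with
\be
 R_{ab}=\Lambda_0g_{ab}+2\Phi_{22}\ell_a\ell_b .
 \label{Ric}
\ee
In an adapted frame,
\be
 F_{ab}+i\,{}^*\!F_{ab}=4\Phi_2\ell_{[a}m_{b]},\qquad T_{ab}=2N\ell_a\ell_b,\qquad N\equiv\Phi_2\bar\Phi_2 .
\ee
The pair solves \eqref{EM} when $\Phi_{22}=\kappa_0N$. By the Mariot-Robinson and Goldberg-Sachs theorems \cite{Stephani}, $\bl$ is geodesic and shearfree, and $\Psi_0=\Psi_1=0$. It is Kundt if $\rho=0$, and recurrent if also $\tau=0$.

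Our results are the following.
\begin{enumerate}[(i)]
\item Section~\ref{sec_almost}: a null pair is almost universal if and only if $\rho=0=\tau\Psi_2$ (theorem~\ref{th_almost}). We also find the general form of the one differential equation left over from \eqref{mod}.
\item Section~\ref{sec_univ}: the universal null solutions are exactly the three families \eqref{fam_a}, \eqref{fam_b} and \eqref{fam_c} (theorem~\ref{th_univ}). Together with the non-null case of \cite{O22}, this completes the classification of universal Einstein-Maxwell fields in four dimensions.
\item Section~\ref{sec_vac}: a vacuum spacetime of type II or D is universal if and only if it has the metric \eqref{GT} (theorem~\ref{th_vac}). The metric \eqref{counter} is a counterexample to the $\Lambda_0\neq0$ part of theorem~5.1 of \cite{CGHP}.
\end{enumerate}
Section~\ref{sec_Horn} contains an example. Appendix~\ref{app_GHP} lists the Geroch-Held-Penrose (GHP) equations that we need. The arguments involving derivatives of arbitrary order are in appendices~\ref{app_III} and~\ref{app_II}.

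\paragraph{Notation}
Tensors and Newman-Penrose scalars follow \cite{Stephani}, with $g_{ab}=2m_{(a}\bar m_{b)}-2\ell_{(a}n_{b)}$. The tracefree Ricci tensor is $S_{ab}$. The GHP operators \cite{GHP,PR} are $\thorn,\thorn',\eth,\eth'$, and $(b,s)$ are the boost and spin weights (b.w.\ and s.w.). In a parallelly transported frame, $\thorn=D=\ell^a\nabla_a$. Spinor formulas follow \cite{PR}, whose signature is the opposite one; this affects only overall signs that play no role. The symbol $\doteq$ means equality up to a non-zero numerical factor. We set
\be
 K\equiv\frac{\Lambda_0}{3}-2\Psi_2,\qquad \cD\equiv\eth'\eth-\tau\eth'-\bar\tau\eth .
 \label{KD}
\ee
For the solutions below, $K$ is the constant Gaussian curvature of the wave surfaces.

\section{Almost universal solutions}
\label{sec_almost}

\subsection{Necessary conditions}
\label{subsec_almost_nec}

The conditions of this subsection were reached in \cite{O22} through the classification of spacetimes with constant curvature invariants. We give a direct derivation that uses only Lagrangian theories.

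Let $I$ be a scalar concomitant and take $L=(R-4\Lambda_0)I$; similar Lagrangians are used in \cite{KO19}. The first factor vanishes on the given pair, so only its variation contributes:
\be
 E_{ab}=\nabla_a\nabla_bI-g_{ab}\Box I-IR_{ab}.
\ee
By \eqref{univ} and \eqref{Ric}, $\nabla_a\nabla_bI$ is at each point a combination of $g_{ab}$ and $\ell_a\ell_b$. The trace gives $3\Box I+4\Lambda_0I=c$, with $c$ constant.

The same holds for $I^2$, with a constant $c'$. Hence $\nabla_aI\nabla_bI$ is also a combination of $g_{ab}$ and $\ell_a\ell_b$. Its rank is at most one, so $\nabla_aI\propto\ell_a$. Then $\Box I^2=2I\Box I$, and the two trace equations give
\be
 2cI-4\Lambda_0I^2=c' .
\ee
Suppose that $\dd I\neq0$ on an open set. Then $\Lambda_0=c=0$, so $\Box I=0$ and $\nabla_a\nabla_bI\propto\ell_a\ell_b$. Thus $\bl$ is recurrent on that set, and the Ricci identity for $\eth'\tau$ in \eqref{tau} gives $\Psi_2=0$ there. We conclude that {\em an invariant which vanishes wherever $\rho=\Psi_2=0$ must be constant}.

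Since $\Psi_{ABCD}\Psi^{ABCD}=6\Psi_2^2$, this applies to $\Real\Psi_2^2$ and $|\Psi_2|^4$. Hence $\Psi_2$ is constant. The Bianchi identities $\thorn\Psi_2=3\rho\Psi_2$ and $\eth\Psi_2=3\tau\Psi_2$ then give $\rho\Psi_2=\tau\Psi_2=0$.

Next, the Maxwell spinor $\phi_{AB}=\Phi_2o_Ao_B$ obeys
\be
 \nabla_a\phi_{CD}\nabla_b\phi^{CD}=-2\Phi_2^2\,t_at_b,\qquad t_a=\tau\ell_a-\rho m_a .
\ee
Contracting this tensor with its complex conjugate gives the invariant $4|\rho\Phi_2|^4$, which must therefore be constant. The Sachs and Maxwell equations read $\thorn\rho=\rho^2$ and $\thorn\Phi_2=\rho\Phi_2$. They imply $\thorn|\rho\Phi_2|^2=2(\rho+\bar\rho)|\rho\Phi_2|^2$, so $\rho+\bar\rho=0$. Applying $\thorn$ once more gives $\rho^2+\bar\rho^2=0$. We arrive at
\be
 \rho=0,\qquad \tau\Psi_2=0 .
 \label{nec}
\ee

By \eqref{tau} and continuity, \eqref{nec} describes two classes:
\begin{align}
 &\Psi_2=0, && K=\Lambda_0/3 && \mbox{(types III, N, O)}, \label{classIII}\\
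 &\Psi_2=-\Lambda_0/3\neq0,\quad \tau=0, && K=\Lambda_0 && \mbox{(types II, D)}. \label{classII}
\end{align}

\subsection{Sufficiency of the conditions}
\label{subsec_almost_suff}

Assume \eqref{nec}. We prove in appendices~\ref{app_III} and \ref{app_II} that every scalar concomitant is then constant and every vector concomitant vanishes. In particular, $\nabla_bH^{ab}=0$; for the class \eqref{classIII} this was known from \cite{OP18,HOP18}. We also prove that every symmetric rank-2 concomitant has the form
\be
 E_{ab}=b_2g_{ab}+\big[p(\cD)\Phi_{22}+B\big]\ell_a\ell_b ,
 \label{Egen}
\ee
where $b_2$ is a constant and $p$ is a polynomial with constant coefficients. The function $B$ is a finite sum, which we now describe. These statements remain true for $\bF=0$.

For the class \eqref{classIII}, let $V_F$ be the complex vector space generated from $\Phi_2$ by repeatedly applying $\eth$ and $\eth'$ and multiplying by $\tau$ and $\bar\tau$. Let $V_C$ be generated in the same way from $\Psi_3$. Then $B$ is the real part of a sum of products of zero s.w.\ of the forms
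\be
 v_1\bar v_2\quad(v_1,v_2\in V_F),\qquad\qquad v_1v_2\quad(v_1,v_2\in V_F\cup V_C).
 \label{BIII}
\ee
If in addition $\tau=0$, then $\Lambda_0=0$, and the two spaces are spanned by $\eth'^j\Phi_2$ and $\eth'^j\Psi_3$. These all have negative s.w., so products of the second kind do not occur and
\be
 B=\sum_jc_j|\eth'^j\Phi_2|^2 .
 \label{Brec}
\ee

For the class \eqref{classII}, we use the frame with $\Psi_3=0$. In it, the spin coefficient $\lambda$ equals $\Lambda_0^{-1}\thorn\Psi_4$, and
\be
 B=\sum_j\Big[c_j|\eth'^j\Phi_2|^2+d_j|\eth'^j\lambda|^2+\Real\big(e_j\,\eth'^{j+1}\Phi_2\,\eth^j\bar\lambda\big)\Big].
 \label{BII}
\ee
Here $c_j$, $d_j$ and $e_j$ are constants. For $\lambda=0$ one recovers the formula of \cite{O22}.

Since $N\neq0$, \eqref{Egen} is of the form \eqref{univ}. We have thus obtained

\begin{theorem}[Almost universal null fields]
\label{th_almost}
A null pair is almost universal if and only if $\bl$ is Kundt and $\tau\Psi_2=0$. In that case the equations \eqref{mod} of any theory reduce to $\Lambda-\Lambda_0=\kappa b_2$ and
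\be
 \big[2-\kappa\,p(\cD)\big]\Phi_{22}=\kappa B .
 \label{reduced}
\ee
\end{theorem}

The corresponding metrics are known. Those with $\Psi_2=0$ are given in \cite{Stephani,ORR,GDP}. Those with $\tau=0$, for any $\Lambda_0$, are \cite{LM,Stephani,O22}
\begin{gather}
 \dd s^2=2P^{-2}\dd\zeta\dd\bar\zeta-2\dd u\big(\dd r+P^{-2}\bar w\,\dd\zeta+P^{-2}w\,\dd\bar\zeta+H\dd u\big),\qquad P=1+\tfrac12K\zeta\bar\zeta, \label{rec}\\
 H=-\tfrac12\Lambda_0r^2+r\Real\big(w_{,\zeta}-\Lambda_0P^{-1}\bar\zeta w\big)+H^{(0)}(u,\zeta,\bar\zeta), \nonumber
\end{gather}
with $w(u,\zeta)$ holomorphic in $\zeta$. In all cases one can take $\bl=-\dd u$ and $m^a\partial_a=P\partial_\zeta$ modulo $\ell^a\partial_a$, and then
\be
 \bF=-\dd u\wedge\big(f\dd\zeta+\bar f\dd\bar\zeta\big),\qquad \Phi_2=P\bar f,
 \label{F}
\ee
with $f(u,\zeta)$ holomorphic in $\zeta$.

Adding a function $\chi$ to the $r$-independent part $H^{(0)}$ of a Kundt metric adds $\cD\chi$ to $\Phi_{22}$ and leaves $\cD$ and $B$ unchanged. Hence \eqref{reduced} is a linear equation for $H^{(0)}$ on the wave surfaces, whatever the theory.

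\section{Universal solutions}
\label{sec_univ}

We now impose $\Phi_{22}=\kappa_0N$ and require $b_1$ to be constant. By theorem~\ref{th_almost} we may assume \eqref{nec}, so all equations of appendix~\ref{app_GHP} apply.

\subsection{Necessary conditions}

\subsubsection{Non-recurrent case}
\label{subsubsec_nonrec}

Let $\Psi_2=0$. Consider $L=\Real(c\,\Psi^{ABCD}U_{ABCD})$, where $c$ is a complex constant and
\be
 U_{ABCD}=\phi_{(AB}\phi_{CD)}\qquad\mbox{or}\qquad U_{ABCD}=\Psi_{(AB}{}^{EF}\Psi_{CD)EF}.
\ee
On the given solution, $U_{ABCD}=\upsilon\,o_Ao_Bo_Co_D$ with $\upsilon=\Phi_2^2$ or $\upsilon=-2\Psi_3^2$. By \eqref{Max} and \eqref{Bianchi}, $\thorn\upsilon=0$ and $\eth\upsilon=n\tau\upsilon$, with $n=2$ or $n=4$ respectively.

The undifferentiated terms in the metric variation of $L$ are traces of $U$, products of $U$ with $S_{ab}$, or terms cubic in the Weyl tensor and $\bF$. The traces are zero. The other terms have b.w.\ at most $-3$, and so cannot contribute to a rank-2 tensor. What remains is
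\be
 E_{ab}\doteq\Real\big(c\,\nabla^C_{(A'}\nabla^D_{B')}U_{ABCD}\big).
\ee
From \eqref{nabla} and \eqref{dyad}, $\nabla^D_{B'}U_{ABCD}=-(\eth\upsilon-\tau\upsilon)o_Ao_Bo_C\bar o_{B'}$. The second divergence acts in the same way. Using $\eth\tau=\tau^2$ we get
\be
 E_{ab}\doteq\Real\big[c\,(\eth-\tau)^2\upsilon\big]\ell_a\ell_b=n(n-1)\Real\big(c\,\tau^2\upsilon\big)\ell_a\ell_b .
 \label{cubic}
\ee
Taking $c=1$ and $c=i$, universality requires
\be
 \tau^2\Phi_2^2=\gamma_1N,\qquad \tau^2\Psi_3^2=\gamma_2N,
 \label{gammas}
\ee
with complex constants $\gamma_1$ and $\gamma_2$.

In particular $|\tau|^2=|\gamma_1|$ is constant, so $\tau$ vanishes everywhere or nowhere. Suppose $\tau\neq0$. By \eqref{tau}, $0=\eth|\tau|^2=\tau(2|\tau|^2+\Lambda_0/3)$, so $|\tau|^2=-\Lambda_0/6$. Applying $\eth$ to the two equations \eqref{gammas} gives $\eth N=4\tau N$ and $\gamma_2\eth N=6\gamma_2\tau N$. Hence $\gamma_2=0$. A non-recurrent universal solution must therefore satisfy
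\be
 \Lambda_0<0,\qquad \Psi_2=\Psi_3=0,\qquad \tau^2\Phi_2=-\frac{\Lambda_0}{6}e^{-2i\theta_0}\bar\Phi_2,
 \label{cond_c}
\ee
with $\theta_0$ a real constant.

\subsubsection{Recurrent case}
\label{subsubsec_rec}

The following lemma turns a concomitant into the field equation of a Lagrangian theory.

\begin{lemma}
\label{lem_var}
Let $(\bg,\bF)$ solve \eqref{EM} and satisfy \eqref{nec}, with $\bF$ null or zero. Suppose that a symmetric concomitant takes the value $X_{ab}=\chi\ell_a\ell_b$ on it. Then the Lagrangian
\be
 L=X^{ab}\cE_{ab},\qquad \cE_{ab}\equiv G_{ab}+\Lambda_0g_{ab}-\kappa_0T_{ab},
\ee
gives $E_{ab}\doteq(\cD\chi)\ell_a\ell_b$ on $(\bg,\bF)$.\footnote{This $L$ is the term generated at first order by a redefinition of the metric. As in \cite{CGHP,HPP17,O22}, universality refers to fixed field variables, so theories related by such redefinitions are not identified.}
\end{lemma}

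\begin{proof}
Since $\cE_{ab}=0$ on the solution, only $X^{ab}\delta\cE_{ab}$ contributes to the variation. The tensor $\cE_{ab}$ is itself a variational derivative, so its linearization $\cE'$ with respect to the metric, at fixed $F_{ab}$, is formally self-adjoint. Therefore $E_{ab}\doteq\cE'_{ab}[X]$.

The perturbation $X_{ab}$ is tracefree. It is divergencefree by section~\ref{subsec_almost_suff}, which means $\thorn\chi=0$. It changes neither $R$ nor $T_{ab}$, because $X^{ab}R_{ab}=0$ and $F_{ab}\ell^b=0$. The standard linearization of the Ricci tensor then gives
\be
 \cE'_{ab}[X]=-\tfrac12\Box X_{ab}-R_{acbd}X^{cd}.
\ee
By \eqref{Rll} and \eqref{box}, this equals $-(\cD\chi)\ell_a\ell_b$.
\end{proof}

Now let $\tau=0$, so that $K=\Lambda_0$, $\cD=\eth'\eth$ and $\eth\Phi_2=0$. Define $\omega=\eth'\Phi_2/\Phi_2$, which has s.w.\ $-1$. The commutators \eqref{comm} give
\be
 \eth\omega=\Lambda_0,\qquad \cD N=(\Lambda_0+|\omega|^2)N .
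 \label{omega}
\ee
Lemma~\ref{lem_var} with $X_{ab}=T_{ab}$ shows that $|\omega|=k$ is a constant.

If $k=0$, then $\Lambda_0=0$ by \eqref{omega}. If $k\neq0$, then $\eth'|\omega|^2=0$ gives
\be
 \eth'\omega=-\Lambda_0k^{-2}\omega^2 .
 \label{omega2}
\ee
Inserting this into $[\eth,\eth']\omega=\Lambda_0\omega$ yields $\Lambda_0(k^2+2\Lambda_0)=0$. So either $\Lambda_0=0$ and $k$ is arbitrary, or $\Lambda_0<0$ and $k^2=-2\Lambda_0$.

There is one more condition when $\Lambda_0\neq0$. Define
\be
 Z_{eab}=C_{[a}{}^{cdf}\nabla_{|e|}C_{b]cdf},\qquad Y_{ab}=Z_{eac}Z^e{}_b{}^c .
 \label{Y}
\ee
In appendix~\ref{app_Y} we show that $Y_{ab}\doteq\Lambda_0^4|\lambda|^2\ell_a\ell_b$. By lemma~\ref{lem_var}, universality requires
\be
 \cD|\lambda|^2=cN
 \label{Dlambda}
\ee
for some constant $c$. We claim that this forces $\lambda=0$, for either sign of $\Lambda_0$ and also when $\bF=0$.

In the metric \eqref{rec}, an $r$-independent scalar of s.w.\ $s$ obeys
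\be
 \eth\eta=P^{1-s}(P^s\eta)_{,\zeta},\qquad \eth'\eta=P^{1+s}(P^{-s}\eta)_{,\bar\zeta}.
 \label{ethcoord}
\ee
Now $\lambda$ has $s=-2$ and $\thorn\lambda=\eth\lambda=0$ by \eqref{II1}. Thus $\lambda=P^2\bar q$, with $q(u,\zeta)$ holomorphic in $\zeta$. Equation \eqref{Dlambda} becomes $(P^4q\bar q)_{,\zeta\bar\zeta}=cf\bar f$. At fixed $u$ it integrates to
\be
 \big(1+\tfrac12\Lambda_0\zeta\bar\zeta\big)^4q(\zeta)\bar q(\bar\zeta)=c\,\hat f(\zeta)\bar{\hat f}(\bar\zeta)+h(\zeta)+\bar h(\bar\zeta),\qquad \hat f_{,\zeta}=f .
\ee
Both sides are real analytic, so the identity holds with $\zeta$ and $\bar\zeta$ independent. Regard the two sides as functions of $\zeta$ labelled by $\bar\zeta$. The right-hand sides lie in the span of $\hat f$, $h$ and $1$. If $q\not\equiv0$, the left-hand sides span the five-dimensional space with basis $q,\zeta q,\ldots,\zeta^4q$. This is impossible. Hence $q=0$, that is, $\thorn\Psi_4=0$.

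\subsection{Sufficiency of the conditions}

Since $\Phi_{22}=\kappa_0N$, by \eqref{Egen} it is enough to show that $\cD N$ and $B$ are constant multiples of $N$.

In the recurrent case, $\cD N=(\Lambda_0+k^2)N$. Also, $B$ has the form \eqref{Brec}, because $\lambda=0$ in \eqref{BII}. By \eqref{omega2} and induction, or trivially if $k=0$, $\eth'^j\Phi_2$ is a constant multiple of $\omega^j\Phi_2$. Hence $|\eth'^j\Phi_2|^2$ is a constant multiple of $N$.

In the case \eqref{cond_c} we have $\eth N=4\tau N$. Its complex conjugate, together with \eqref{tau} and \eqref{Max}, gives
\be
 \eth'\Phi_2=3\bar\tau\Phi_2,\qquad \eth'\tau=-|\tau|^2,\qquad \cD N=4|\tau|^2N=-\tfrac23\Lambda_0N .
 \label{siklos_der}
\ee
Thus $V_F$ is spanned by the monomials $\tau^i\bar\tau^j\Phi_2$, while $V_C=0$. Since $|\tau|$ is constant, a product \eqref{BIII} of zero s.w.\ is a constant multiple of $N$ or of $\tau^2\Phi_2^2$. By \eqref{cond_c}, the latter is itself a constant multiple of $N$. This proves

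\begin{theorem}[Universal null fields]
\label{th_univ}
A solution of \eqref{EM} with a null $\bF$ is universal if and only if $\bl$ is Kundt and one of the following holds:
\begin{enumerate}[(a)]
\item $\Lambda_0=0$, $\tau=0$, and $|\eth'\Phi_2|=k|\Phi_2|$ for a constant $k\ge0$;
\item $\Lambda_0<0$, $\tau=0$, $D\Psi_4=0$ in a parallelly transported frame, and $|\eth'\Phi_2|^2=-2\Lambda_0|\Phi_2|^2$;
\item $\Lambda_0<0$, $\Psi_2=\Psi_3=0$, and $\tau^2\Phi_2=-\frac16\Lambda_0e^{-2i\theta_0}\bar\Phi_2$ for a real constant $\theta_0$.
\end{enumerate}
In particular, no universal null field exists with $\Lambda_0>0$.
\end{theorem}

\subsection{Explicit form of the solutions}

Below, $\vartheta(u)$ is an arbitrary real function, $a(u)$ an arbitrary non-vanishing function, and $h(u,\zeta)$ an arbitrary function holomorphic in $\zeta$. The Maxwell field is \eqref{F}, and $P=1+\frac12K\zeta\bar\zeta$. For $K<0$ we write
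\be
 z=\sqrt{-K/2}\;e^{i\vartheta(u)}\zeta,\qquad Q=|1+z|^2 .
\ee

\paragraph{(a) Waves in Minkowski space.}
The metric is \eqref{rec} with $\Lambda_0=0$ and arbitrary $w$. The holomorphic function $f_{,\zeta}/f$ has constant modulus $k$, so it depends only on $u$. Therefore
\be
 f=a(u)\exp\big(ke^{i\vartheta(u)}\zeta\big),\qquad H^{(0)}=\kappa_0\Big|\int f\dd\zeta\Big|^2+H^{(0)}_{\rm vac}.
 \label{fam_a}
\ee
Here $a$ is complex, and $H^{(0)}_{\rm vac}$ is any function that makes \eqref{rec} Ricci-flat for the given $w$. The Petrov type is generically III. The subfamily $k=0$ is the one found in \cite{KO19}.

\paragraph{(b) Waves in the anti-Nariai universe.}
When $D\Psi_4=0$, coordinates can be chosen so that $w=0$ in \eqref{rec}; see \cite{LM} and section~3.2.1 of \cite{O22}. Then $\Phi_{22}=\cD H^{(0)}$. By \eqref{ethcoord}, $\bar\omega=\Lambda_0\bar\zeta+Pf_{,\zeta}/f$, and the conjugate of \eqref{omega2} becomes $(f^{-1/2})_{,\zeta\zeta}=0$. Thus
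\be
 f=(a_1+a_2\zeta)^{-2},\qquad \bar\omega=\frac{\Lambda_0a_1\bar\zeta-2a_2}{a_1+a_2\zeta},
\ee
with $a_1$ and $a_2$ functions of $u$. The condition $|\omega|^2=-2\Lambda_0$ is equivalent to $2|a_2|^2=-\Lambda_0|a_1|^2$. With $K=\Lambda_0$ and complex $a$, the solution is
\be
\begin{gathered}
 \dd s^2=2P^{-2}\dd\zeta\dd\bar\zeta-2\dd u\dd r+\big(\Lambda_0r^2-2H^{(0)}\big)\dd u^2,\\
 f=\frac{a(u)}{(1+z)^2},\qquad H^{(0)}=-\frac{\kappa_0|a|^2}{\Lambda_0}\frac{P^2}{Q^2}+h+\bar h .
\end{gathered}
\label{fam_b}
\ee
It belongs to the class of Einstein-Maxwell waves described in \cite{PO03}.

\paragraph{(c) Waves in anti-de~Sitter space.}
Kundt metrics obeying \eqref{Ric} with $\Psi_2=\Psi_3=0$ form the Ozsv\'ath-Robinson-R\'ozga family \cite{ORR,O18}. Its branch with $|\tau|^2=-\Lambda_0/6$ consists of the generalized Siklos waves (case~3 in section~3 of \cite{O18}). With $K=\Lambda_0/3$, these are
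\be
 \dd s^2=2P^{-2}\dd\zeta\dd\bar\zeta-2\frac{Q^2}{P^2}\dd u\Big(\dd v+v\frac{Q_{,u}}{Q}\dd u\Big)-2H^{(0)}\dd u^2,
 \label{siklos}
\ee
and $\Phi_{22}=\cD H^{(0)}$. One has
\be
 \tau=-P\big[\ln(Q/P)\big]_{,\zeta}=-\sqrt{-K/2}\;e^{i\vartheta}\,\frac{1+\bar z}{1+z}.
\ee
The last condition in \eqref{cond_c} then says that the holomorphic function $e^{-i(\theta_0+\vartheta)}(1+z)^2f$ is real, so it depends only on $u$. Using \eqref{siklos_der} and the general vacuum solution of \cite{ORR}, we obtain
\be
 f=\frac{a(u)\,e^{i(\theta_0+\vartheta)}}{(1+z)^2},\qquad
 H^{(0)}=-\frac{3\kappa_0a^2}{2\Lambda_0}\frac{P^2}{Q^2}+\frac QP\Real\big(h_{,\zeta}-KP^{-1}\bar\zeta h\big),
 \label{fam_c}
\ee
where $a$ is now real. For constant $\vartheta$ these are Siklos waves \cite{Siklos}, and $\theta_0$ is the angle between the electric field and the radial Poincar\'e direction.

\section{Vacuum limit: universal spacetimes of Petrov type II}
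\label{sec_vac}

For $\bF=0$, universality means that $E_{ab}$ is a constant multiple of $g_{ab}$ in every theory. The necessary conditions in this section use only Lagrangians that can be written without the volume form. The result thus holds whether or not the latter is admitted.

Let $\bg$ be universal and of type II or D, with multiple PND $\bl$. Taking $L=R$ shows that $\bg$ is Einstein, so $\bl$ is geodesic and shearfree. The argument of section~\ref{subsec_almost_nec} shows that $\Psi_2$ is constant. Since $\Psi_2\neq0$, it follows that $\rho=\tau=0$ and $\Lambda_0=-3\Psi_2\neq0$. These are the necessary conditions known from \cite{HPP17}.

Now take
\be
 L=Y^{ab}(G_{ab}+\Lambda_0g_{ab}),
 \label{LY}
\ee
with $Y_{ab}$ as in \eqref{Y}. Lemma~\ref{lem_var} gives \eqref{Dlambda} with zero right-hand side, and hence $D\Psi_4=0$. One can then set $w=0$ in \eqref{rec}, and the remaining Einstein equation makes $H^{(0)}$ harmonic. Conversely, if $\lambda=\Phi_{22}=\Phi_2=0$, then \eqref{Egen} and \eqref{BII} give $E_{ab}=b_2g_{ab}$, in agreement with \cite{CGHP,O22}. We have proved

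\begin{theorem}[Universal spacetimes of types II and D]
\label{th_vac}
A four-dimensional spacetime of Petrov type II or D is universal if and only if it is locally
\be
 \dd s^2=\frac{2\dd\zeta\dd\bar\zeta}{\big(1+\frac12\Lambda_0\zeta\bar\zeta\big)^2}-2\dd u\dd r+\big[\Lambda_0r^2-2h(u,\zeta)-2\bar h(u,\bar\zeta)\big]\dd u^2,\qquad\Lambda_0\neq0 .
 \label{GT}
\ee
\end{theorem}

A simple metric excluded by this theorem is
\be
 \dd s^2=-2\dd u\dd r-(r^2+3y^4)\dd u^2+\frac{(\dd x+2y^3\dd u)^2+\dd y^2}{y^2}.
 \label{counter}
\ee
It lies in the class of Einstein metrics described in \cite{Lew,GL}. In the coframe $\theta^u=\dd u$, $\theta^r=\dd r+\frac12(r^2+3y^4)\dd u$, $\theta^1=(\dd x+2y^3\dd u)/y$, $\theta^2=\dd y/y$, its independent non-zero curvature 2-forms are
\be
\begin{aligned}
 \Omega^r{}_r&=\theta^r\wedge\theta^u, &\qquad \Omega^1{}_u&=3y^2(y^2\theta^1+r\theta^2)\wedge\theta^u,\\
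 \Omega^1{}_2&=-\theta^1\wedge\theta^2, & \Omega^2{}_u&=3y^2(r\theta^1-y^2\theta^2)\wedge\theta^u .
\end{aligned}
\ee
So it is Einstein with $\Lambda_0=-1$, it has holonomy ${\rm Sim}(2)$, and $|\lambda|=|D\Psi_4|=3y^2$. Here $\cD=\frac12y^2(\partial_x^2+\partial_y^2)$, and the Lagrangian \eqref{LY} gives $E_{ab}\doteq y^4\ell_a\ell_b$. This is not a multiple of the metric. The $\Lambda_0\neq0$ part of theorem~5.1 of \cite{CGHP} is therefore valid only for the subfamily \eqref{GT}.

The tensor $Y_{ab}$ is of order ten in derivatives of the metric. This is consistent with the finding of \cite{HPP17} that tensors of order up to six give no obstruction.

\begin{remark}
By \cite{HPP14,HPP17}, the other four-dimensional universal spacetimes are the spaces of constant curvature, the Einstein Kundt metrics of type N, and those of type III with $C^{cdef}{}_{;a}C_{cdef;b}=0$. Theorem~\ref{th_vac} completes this list. The type~III condition amounts to $\Real(\tau^2\Psi_3^2)=0$, which is \eqref{cubic} with $c=1$. It applies to theories without the volume form. If the volume form is admitted, \eqref{cubic} and \eqref{Brec} show that it must be replaced by $\tau=0$.
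\end{remark}

\section{Example: Horndeski's electrodynamics}
\label{sec_Horn}

The theory of \cite{Horn} has $L=-\beta_0F_{ab}F^{ab}-\gamma_0F_{ab}F^{cd}\,{}^*\!R^{*ab}{}_{cd}$ and
\be
 E_{ab}=2\beta_0T_{ab}+2\gamma_0\big(F^{ce}F^d{}_e\,{}^*\!R^*_{acbd}+\nabla_d{}^*\!F_{ac}\nabla^c\,{}^*\!F_b{}^d\big).
\ee
We evaluate this on an arbitrary almost universal null pair.

The double dual equals $-R_{acbd}$ up to terms containing $S_{ab}$, which do not contribute. By \eqref{Rll}, the first term in brackets is then $KT_{ab}$.\footnote{For the class \eqref{classII} this is $+\Lambda_0T_{ab}$. Section~6.2 of \cite{O22} gives the opposite sign for this term.} For the second term, let $M_{dc}=n^a\nabla_dF_{ac}$. Up to complex conjugation, its non-zero components of b.w.\ $-1$ are
\be
 M_{\bar m\bar m}=-\eth'\Phi_2,\qquad M_{m\bar m}=-\tau\Phi_2,\qquad M_{n\ell}=-2\Real(\tau\Phi_2).
\ee
We compute $M_{dc}M^{cd}$ and replace $\Phi_2$ by $-i\Phi_2$ to pass to the dual field. The result is
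\be
 b_1=2\beta_0+2\gamma_0\Big[K+|\tau|^2+\frac{|\eth'\Phi_2|^2-2\Real(\tau^2\Phi_2^2)}{N}\Big],\qquad b_2=0 .
\ee
In general $b_1$ is a function. On the three families of theorem~\ref{th_univ} it is constant, as it must be:
\be
 b_1=\begin{cases}
 2\beta_0+2\gamma_0k^2 & \mbox{(a)},\\
 2\beta_0-2\gamma_0\Lambda_0 & \mbox{(b)},\\
 2\beta_0-\frac23\gamma_0\Lambda_0(4-\cos2\theta_0) & \mbox{(c)}.
 \end{cases}
\ee
Whenever $b_1\neq0$, these fields solve Horndeski's theory with $\Lambda=\Lambda_0$ and $\kappa=\kappa_0/b_1$.

\appendix
\numberwithin{equation}{section}

\section{GHP equations}
\label{app_GHP}

We specialize the standard equations \cite{GHP,PR,Stephani} to a null pair obeying \eqref{nec}, allowing also $\bF=0$. The frame is chosen so that $\pi=0$, which is possible by parallel transport along $\bl$. The weights $(b,s)$ are
\be
\begin{gathered}
 \thorn:(1,0),\quad \thorn':(-1,0),\quad \eth:(0,1),\quad \eth':(0,-1),\quad \tau:(0,1),\quad \mu:(-1,0),\\
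 \lambda:(-1,-2),\quad \nu:(-2,-1),\quad \Phi_2,\Psi_3:(-1,-1),\quad \Psi_4:(-2,-2),\quad \Phi_{22}:(-2,0).
\end{gathered}
\ee
On ordinary spinor fields,
\be
 \nabla_{AA'}=\iota_A\bar\iota_{A'}\thorn+o_A\bar o_{A'}\thorn'-\iota_A\bar o_{A'}\eth-o_A\bar\iota_{A'}\eth' .
 \label{nabla}
\ee
Up to complex conjugation, the non-zero derivatives of the dyad are
\be
 \thorn'o_A=-\tau\iota_A,\qquad \thorn'\iota_A=\nu o_A,\qquad \eth\iota_A=\mu o_A,\qquad \eth'\iota_A=\lambda o_A .
 \label{dyad}
\ee
The Ricci identities are
\begin{gather}
 \thorn\tau=0,\qquad \eth\tau=\tau^2,\qquad \eth'\tau=|\tau|^2+\Psi_2+\Lambda_0/3, \label{tau}\\
 \thorn\lambda=0,\qquad \thorn\mu=\Psi_2+\Lambda_0/3,\qquad \thorn\nu=\bar\tau\mu+\tau\lambda+\Psi_3,\qquad \eth\lambda-\eth'\mu=-\Psi_3, \label{Ricci1}\\
 \eth\nu-\thorn'\mu=\mu^2+|\lambda|^2+\tau\nu+\Phi_{22},\qquad \eth'\nu-\thorn'\lambda=(\mu+\bar\mu)\lambda+\bar\tau\nu+\Psi_4 . \label{Ricci2}
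\end{gather}
The equation for $\eth'\tau$ holds for any Kundt null pair, without assuming $\tau\Psi_2=0$. The Maxwell equations and the Bianchi identities that we need are
\begin{gather}
 \thorn\Phi_2=0,\qquad \eth\Phi_2=\tau\Phi_2, \label{Max}\\
 \thorn\Psi_3=0=\thorn\Phi_{22},\qquad \eth\Psi_3=2\tau\Psi_3+3\mu\Psi_2,\qquad \thorn\Psi_4=\eth'\Psi_3-3\lambda\Psi_2 . \label{Bianchi}
\end{gather}
On a scalar of weights $(b,s)$,
\be
 [\thorn,\eth]=0=[\thorn,\eth'],\qquad [\thorn,\thorn']=\bar\tau\eth+\tau\eth'+Kb,\qquad [\eth,\eth']=(\mu-\bar\mu)\thorn-Ks .
 \label{comm}
\ee

Two consequences are used in the text. First, $C_{acbd}\ell^c\ell^d=2\Psi_2\ell_a\ell_b$ and \eqref{Ric} give
\be
 R_{acbd}\ell^c\ell^d=-K\ell_a\ell_b .
 \label{Rll}
\ee
Second, let $X_{ab}=\chi\ell_a\ell_b$ with $\thorn\chi=0$. The GHP divergences of $\ell^a$ and $m^a$ are $0$ and $-\tau$, so
\be
 \Box X_{ab}=(\eth\eth'+\eth'\eth-\thorn\thorn'-\tau\eth'-\bar\tau\eth)X_{ab}.
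\ee
The operators $\thorn$, $\eth$, $\eth'$ and $\thorn\thorn'$ annihilate $\ell_a$, and $\thorn\thorn'\chi=(\bar\tau\eth+\tau\eth'-2K)\chi$ by \eqref{comm}. Therefore
\be
 \Box(\chi\ell_a\ell_b)=2\big[(\cD+K)\chi\big]\ell_a\ell_b .
 \label{box}
\ee

\section{Proof for Petrov types III, N and O (section~\ref{subsec_almost_suff})}
\label{app_III}

Here $\Psi_2=0$. From \eqref{Ricci1}, $\thorn\lambda=0$, $\thorn\mu=K$ and $\thorn^2\nu=K\bar\tau$.

\subsection{$V$-balanced spinors}

We refine the balanced spinors of \cite{PPCM} by keeping track of their leading coefficients. Let $V$ be one of the spaces $V_F$, $V_C$ or $\{0\}$. Its elements have b.w.\ $-1$ and are annihilated by $\thorn$.

\begin{definition}
A scalar $\eta$ of b.w.\ $b$ is $V$-balanced if $\eta=0$ when $b\ge0$, and $\thorn^{-b-1}\eta\in V$ when $b<0$. A spinor is $V$-balanced if all its components are.
\end{definition}

For $V=\{0\}$ this is the 1-balanced property of \cite{HPP14}.

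\begin{lemma}
\label{lem_bal}
The covariant derivative of a $V$-balanced spinor is $V$-balanced.
\end{lemma}

\begin{proof}
Let $\eta$ be a component of b.w.\ $-n-1$, with $n\geq0$, and let $v=\thorn^n\eta\in V$. By \eqref{nabla} and \eqref{dyad}, the components of the derivative are sums of GHP derivatives of such $\eta$ and of their products with $\tau,\mu,\lambda,\nu$ or their conjugates.

The scalar $\thorn\eta$ is clearly $V$-balanced; it vanishes if $n=0$. For the others, \eqref{comm} and the Leibniz rule give
\be
\begin{gathered}
 \thorn^n\eth\eta=\eth v,\qquad \thorn^n\eth'\eta=\eth'v,\qquad \thorn^n(\tau\eta)=\tau v,\\
 \thorn^{n+1}\thorn'\eta=(n+1)(\bar\tau\eth+\tau\eth')v-\tbinom{n+2}{2}Kv,\\
 \thorn^{n+1}(\mu\eta)=(n+1)Kv,\qquad \thorn^{n+1}(\lambda\eta)=0,\qquad \thorn^{n+2}(\nu\eta)=\tbinom{n+2}{2}K\bar\tau v .
\end{gathered}
\ee
The conjugate spin coefficients give analogous expressions. All right-hand sides lie in $V$.
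\end{proof}

The spinor $\phi_{AB}$ is $V_F$-balanced. By \eqref{Bianchi}, $\Psi_{ABCD}$ is $V_C$-balanced and $S_{ab}$ is $\{0\}$-balanced. Hence $\nabla^j\phi$ and $\nabla^j\Psi$ have b.w.\ at most $-1$, and their components of b.w.\ $-1$ lie in $V_F$ and $V_C$ respectively. The tensors $\nabla^jS$ have b.w.\ at most $-2$.

\subsection{Application to section~\ref{subsec_almost_suff}}

Let $\phi_{(j)}$ and $\Psi_{(j)}$ be the parts of $\nabla^j\phi$ and $\nabla^j\Psi$ that are totally symmetric in the unprimed and in the primed indices. They have $(j+2,j)$ and $(j+4,j)$ unprimed and primed indices.

We use Penrose's exact-set argument (\cite{Pen60} and section~5.10 of \cite{PR}). A spinor differs from its totally symmetric part by $\varepsilon$-spinors times its contractions. The Ricci, Maxwell and Bianchi identities express any contraction of $\nabla^j\phi$ or $\nabla^j\Psi$ through derivatives of lower order and derivatives of $S_{ab}$. By induction, every concomitant is a polynomial in the factors $\phi_{(j)}$, $\Psi_{(j)}$, their conjugates, and $\nabla^jS$, contracted with $\varepsilon$-spinors.

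Consider a concomitant that is a scalar, a vector or a symmetric rank-2 tensor. Its irreducible parts have $(0,0)$, $(1,1)$ or $(2,2)$ indices, and it has no components of b.w.\ below $-2$. Monomials with three or more factors thus vanish, as do those containing $\nabla^jS$ and another factor. Four kinds of monomials remain.

\begin{enumerate}
\item {\em No factor.} These give constants, or constant multiples of $g_{ab}$.

\item {\em One factor $\phi_{(j)}$ or $\Psi_{(j)}$, or a conjugate.} The factor is irreducible and has unequal numbers of primed and unprimed indices. It does not contribute, by Schur's lemma.

\item {\em One factor $\nabla^jS$.} By b.w., this contributes only to rank~2, and we argue as in \cite{GHST,KMPP}. Commuting two derivatives produces terms of the same kind and lower order, and terms already discarded. Pairs of volume forms can be traded for metrics. If one volume form remains, at least two of its indices are contracted with derivatives, which lowers the order. If none remains, then $S^a{}_a=0=\nabla^aS_{ab}$ leaves only $\Box^{j/2}S_{ab}$, up to lower order. By induction and \eqref{box}, these terms add up to $p(\cD)\Phi_{22}\,\ell_a\ell_b$.

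\item {\em Two factors.} These contribute only to $\ell_a\ell_b$, through products of two components of b.w.\ $-1$ with total s.w.\ zero. Suppose that exactly one factor is conjugated. The factors then have $(j+d,j)$ and $(l,l+d')$ indices, with $d,d'\in\{2,4\}$. Their product contains a $(2,2)$ part only if $|j+d-l|\le2$ and $|l+d'-j|\le2$. This requires $d+d'\le4$, so both factors are electromagnetic. The possible products are therefore those in \eqref{BIII} and their conjugates.
\end{enumerate}
This proves the statements of section~\ref{subsec_almost_suff} for the class \eqref{classIII}.

\section{Proof for Petrov types II and D (sections~\ref{subsec_almost_suff} and \ref{subsubsec_rec})}
\label{app_II}

Here $\tau=0$ and $K=\Lambda_0=-3\Psi_2\neq0$. A null rotation about $\bl$ sets $\Psi_3=0$. It preserves $\pi=0$ because $\thorn\Psi_3=0$. Then \eqref{Bianchi} gives $\mu=0$ and $\thorn\Psi_4=\Lambda_0\lambda$, and the remaining equations become
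\begin{gather}
 \thorn\Phi_2=\thorn\lambda=\thorn\nu=0,\qquad \eth\Phi_2=\eth\lambda=0, \label{II1}\\
 \Phi_{22}=\eth\nu-|\lambda|^2,\qquad \Psi_4=\eth'\nu-\thorn'\lambda . \label{II2}
\end{gather}
The non-zero commutators are
\be
 [\thorn,\thorn']=\Lambda_0b,\qquad [\eth,\eth']=-\Lambda_0s,\qquad [\thorn',\eth]=\bar\nu\thorn-\bar\lambda\eth',\qquad [\thorn',\eth']=\nu\thorn-\lambda\eth .
 \label{IIcomm}
\ee

\subsection{A normal form for derivatives}

\begin{definition}
The generators are the scalars
\be
 \thorn'^i\eth'^j\Phi_2,\qquad \thorn'^i\eth'^j\lambda,\qquad \thorn'^i\eth'^j\eth^l\nu\qquad(i,j,l\ge0)
 \label{gens}
\ee
and their complex conjugates.
\end{definition}

The scalars \eqref{gens} have weights $(-1-i,-1-j)$, $(-1-i,-2-j)$ and $(-2-i,l-j-1)$. In particular, every generator has negative b.w.

\begin{lemma}
\label{lem_gens}
Any word in $\thorn,\thorn',\eth,\eth'$, applied to $\Phi_2$, $\lambda$ or $\nu$, gives a polynomial in the generators with constant coefficients and no constant term.
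\end{lemma}

\begin{proof}
We use induction on the length of the word. By \eqref{IIcomm} and the Leibniz rule, exchanging two adjacent operators changes the result by products of shorter words acting on $\Phi_2,\lambda,\nu,\bar\lambda,\bar\nu$. We may therefore order the word as $\thorn'^i\eth'^j\eth^l\thorn^n$. By \eqref{II1}, it then gives zero or a generator.
\end{proof}

By \eqref{dyad}, \eqref{II2} and the lemma, the components of $\phi$, $\Psi$, $S$ and all their covariant derivatives are polynomials in the generators, homogeneous in both weights. The only one with a constant term is $\Psi_2$. Generators built from $\Phi_2$ occur only in the expansion of $\nabla^j\phi$, exactly once in each monomial.

\subsection{Application to section~\ref{subsec_almost_suff}}

A scalar concomitant has b.w.\ zero, so it is constant. The components of a vector have weights $(\pm1,0)$ or $(0,\pm1)$. No monomial in the generators has these weights, so vector concomitants vanish.

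A symmetric rank-2 concomitant has no components of positive b.w. It remains to examine the weights $(0,s)$, $(-1,\pm1)$ and $(-2,0)$. For the first two we follow \cite{O22} in using the Sachs transformation
\be
 \Sigma:\quad o_A\mapsto o_A,\quad \iota_A\mapsto\iota_A,\quad \bar o_{A'}\mapsto\bar\iota_{A'},\quad \bar\iota_{A'}\mapsto-\bar o_{A'} .
\ee
It preserves the $\varepsilon$-spinors and the b.w.\ zero parts of $\Psi_{ABCD}$ and $\bar\Psi_{A'B'C'D'}$. It reverses the sign of $\bar o_{(A'}\bar\iota_{B')}$.

\paragraph{B.w.\ $0$.}
This part is built from the $\Sigma$-invariant objects just listed, and it has zero s.w. Its tracefree part must be proportional to $o_{(A}\iota_{B)}\bar o_{(A'}\bar\iota_{B')}$, which is odd under $\Sigma$. So it vanishes, leaving $b_2g_{ab}$.

\paragraph{B.w.\ $-1$.}
The only monomial of weights $(-1,-1)$ is $\Phi_2$. This part therefore arises by contracting the $(-1,-1)$ part of some $\nabla^j\phi$ with $\Sigma$-invariant objects.

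In computing that part of $\nabla^j\phi$, terms containing $\lambda$, $\nu$ or their conjugates can be dropped, since they involve at least two generators. The dyad is then effectively constant. By \eqref{nabla}, the result is a sum over words $W$ of length $j$ and zero weights, with coefficients $W\Phi_2=c(W)\Phi_2$. The constants $c(W)$ are determined by the relations
\be
 [\thorn,\thorn']=\Lambda_0b,\qquad [\eth,\eth']=-\Lambda_0s,\qquad \thorn\Phi_2=\eth\Phi_2=0,
\ee
with all other commutators zero and $b=s=-1$ for $\Phi_2$. These relations are invariant under
\be
 \thorn\mapsto\eth,\qquad \thorn'\mapsto-\eth',\qquad \eth\mapsto-\thorn,\qquad \eth'\mapsto\thorn',\qquad b\leftrightarrow s,
 \label{sub}
\ee
and hence so is $c(W)$. The operator \eqref{nabla} is invariant under $\Sigma$ combined with \eqref{sub}. It follows that the $(-1,-1)$ part of $\nabla^j\phi$ is $\Sigma$-invariant.

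The $(-1,-1)$ part of a symmetric tensor, however, is proportional to $o_Ao_B\bar o_{(A'}\bar\iota_{B')}$, which is odd. It must therefore vanish. The weights $(-1,1)$ follow by complex conjugation.

\paragraph{B.w.\ $-2$.}
Up to conjugation, the monomials of weights $(-2,0)$ are the products appearing in \eqref{BII} and the generators
\be
 \eth'^j\eth^{j+1}\nu=\eth'^j\eth^j\big(\Phi_{22}+|\lambda|^2\big).
\ee
On scalars of zero s.w., \eqref{IIcomm} gives
\be
 \eth'^j\eth^j=\prod_{i=0}^{j-1}\Big[\cD+\tfrac12\Lambda_0\,i(i+1)\Big].
\ee
Moreover, $\eth\eth'^j\lambda$ is a constant multiple of $\eth'^{j-1}\lambda$. So $\cD^n|\lambda|^2$ is a linear combination of the terms $|\eth'^j\lambda|^2$. This proves \eqref{Egen} with \eqref{BII}.

\subsection{Application to section~\ref{subsubsec_rec}}
\label{app_Y}

We finally evaluate the tensor \eqref{Y}. In the present frame,
\be
 \Psi_{ABCD}=6\Psi_2\,o_{(A}o_B\iota_C\iota_{D)}+\Psi_4\,o_Ao_Bo_Co_D .
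\ee
By \eqref{nabla} and \eqref{dyad},
\be
 \nabla_e\Psi_{ABCD}=-12\Psi_2\lambda\,m_e\,o_{(A}o_Bo_C\iota_{D)}+(\thorn\Psi_4)\,n_e\,o_Ao_Bo_Co_D+\ldots,
 \label{dPsi}
\ee
where dots denote terms of b.w.\ at most $-2$.

Up to a numerical factor, the 2-form-valued 1-form $Z_{eab}$ corresponds to the spinor $\Psi_{(A}{}^{CDF}\nabla_{|e|}\Psi_{B)CDF}$. The second term of \eqref{dPsi} does not contribute to its b.w.\ $-1$ part, because $o_{(A}o_C\iota_D\iota_{F)}o^Co^Do^F=0$. By its weights, the first term contributes a multiple of $o_Ao_B$. To find the coefficient we use
\be
\begin{gathered}
 \iota^Ao_{(A}o_C\iota_D\iota_{F)}=\tfrac12o_{(C}\iota_D\iota_{F)},\qquad
 \iota^Bo_{(B}o_Co_D\iota_{F)}=\tfrac34o_{(C}o_D\iota_{F)},\\
 o^{(C}\iota^D\iota^{F)}o_Co_D\iota_F=-\tfrac13 .
\end{gathered}
\ee
This gives
\be
 \Psi_{(A}{}^{CDF}\nabla_{|e|}\Psi_{B)CDF}=9\Psi_2^2\lambda\,m_e\,o_Ao_B+\ldots=\Lambda_0^2\lambda\,m_e\,o_Ao_B+\ldots .
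\ee
Thus $Z_{eab}\doteq\Lambda_0^2\Real(\lambda\,m_e\ell_{[a}m_{b]})+\ldots$. The omitted terms cannot contribute to a rank-2 tensor quadratic in $Z_{eab}$, and we obtain
\be
 Y_{ab}\doteq\Lambda_0^4|\lambda|^2\ell_a\ell_b=\Lambda_0^2\,|\thorn\Psi_4|^2\,\ell_a\ell_b .
\ee

\end{document}
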